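\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks

\begin{document}

\title{Finite Speed of Propagation and Compact Growth of Viscous Fingers in Porous Media Flows with Arbitrary Mobility Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the displacement of one incompressible fluid by another in a homogeneous porous medium, for a class of models containing the Muskat, Buckley--Leverett and Peaceman systems. In two and three dimensions and for any finite mobility ratio $M$, we first show that every weak solution without diffusion propagates at finite speed, although its velocity may be unbounded. With diffusion, the estimate holds up to a Gaussian tail. We then prove that radial viscous fingering is asymptotically compact rather than fractal, as conjectured in the physics literature. In the plane, after a large volume $V$ has been injected, all fingers lie in a disk of area $CMV$. The linear dependence on $M$ is optimal in this class of models.
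\end{abstract}

\section{Introduction}

When the fluid in a porous medium or a Hele-Shaw cell is pushed by a less viscous one, the front breaks up into fingers. This instability limits the efficiency of oil recovery, and it also matters in groundwater remediation and chromatography; see \cite{ST58,Hom87}. If the viscosity of the injected fluid is negligible, the patterns grown from a well resemble diffusion-limited aggregates \cite{WS81,Pat84,MFJ85}. A planar pattern of radius $R$ is then observed to have area of order $R^D$ with $D\approx1.7$. Simulations and renormalization arguments \cite{KS87,LCS90,FSGS93} led to the conjecture that this behavior is transient whenever the mobility ratio is finite: the pattern should eventually become \emph{compact}, that is, $D$ should equal the dimension of space. In this paper we prove that statement for the continuum equations. In the plane we also find the optimal dependence of the radius on the mobility ratio.

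Let $\Omega\subset\mathbb R^d$ ($d=2,3$) be the region occupied by the medium. We write $c\in[0,1]$ for the volume fraction of the injected fluid, $p$ for the pressure and $\mathbf u$ for the total Darcy velocity.

\medskip
\textbf{Governing PDE system}. We normalize the porosity and the mobility of the resident fluid to one. In $\Omega\times(0,T)$ the equations read
\begin{align}
&\mathbf u=-a(c)\nabla p,\qquad \nabla\cdot\mathbf u=q_I-q_P,\label{eq:p}\\
&\partial_tc-\nabla\cdot\big(b(c)\nabla p\big)-\Delta\Phi(c)=q_I-\frac{b(c)}{a(c)}\,q_P.\label{eq:c}
\end{align}
Here $a$ is the total mobility and $b$ is the mobility of the injected fluid. The function $\Phi$ accounts for molecular or capillary diffusion, and $q_I,q_P\ge0$ are the injection and production rates. Three classical models have this form (see \cite{CJ86}).
\begin{itemize}
\item[(i)] In the \emph{Muskat problem}, $c\in\{0,1\}$, $a(c)=1+(M-1)c$, $b(c)=Mc$ and $\Phi=0$, where $M$ is the mobility ratio. Allowing $c\in[0,1]$ gives Koval's model \cite{Kov63}.
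\item[(ii)] In \emph{Peaceman's model} of miscible displacement with viscosity $\mu(c)$ and molecular diffusivity $\kappa\ge0$, one has $a(c)=\mu(0)/\mu(c)$, $b(c)=c\,a(c)$ and $\Phi(c)=\kappa c$.
\item[(iii)] In the \emph{Buckley--Leverett system}, with or without capillarity, $a$ and $b$ are determined by the relative permeabilities, and $p$ is the global pressure.
\end{itemize}

\textbf{Initial and boundary conditions}. We prescribe $c|_{t=0}=c_0$. For radial injection we take $\Omega=\mathbb R^d$ and $q_P=0$, and we exclude an imposed far field by requiring, as $|x|\to\infty$,
\begin{equation}\label{eq:inf}
p(x,t)\to-\infty\quad\text{if }d=2,\qquad p(x,t)\to0\quad\text{if }d=3.
\end{equation}
No symmetry of the solution is assumed. In a bounded reservoir we impose the no-flow condition on both fluids.

\medskip
Rigorous bounds on fingering have mostly concerned rectilinear displacement. Otto \cite{Ott97} proved, in an integral sense, that the mobility ratio is the optimal bound on the spreading speed in a channel. For gravity-driven fingering, Menon and Otto \cite{MO05,MO06} bounded averaged measures of the mixing zone. They obtained pointwise bounds for a reduced model with a comparison principle, and the corresponding viscous model was treated by Yortsos and Salin \cite{YS06}. These estimates for the full equations leave room for thin fingers of small volume far ahead of the bulk. Finite speed of propagation caused by degenerate capillary diffusion has been studied by energy methods \cite{ADS02}, but that mechanism is absent from the Muskat problem. We are not aware of an earlier bound of the conjectured order for the outermost finger in radial displacement.

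The difficulty is that $a(c)$ is only bounded and measurable. The pressure gradient then has little more than square integrability \cite{Mey63}, and it is already unbounded at a corner of the interface. Moreover, weak solutions without diffusion can be highly irregular and non-unique \cite{CFG11,Sze12,Men22}. One therefore cannot locate the fingertips by following particle trajectories.

Our first result is a local estimate (see Theorem \ref{thm:local}). If a ball initially contains only resident fluid, then the front penetrates it with an average speed of at most $CM$ times an $L^2$ mean of the pressure gradient. In two dimensions, $C$ does not depend on $M$. To prove this, we split the pressure at a length scale $\ell$ into a coarse part and a remainder that solves a screened equation. A bound on the coarse gradient forces the injected volume to decay exponentially, on the scale $\ell$, ahead of a moving sphere. So little fluid hardly changes the coarse gradient at the scale $\ell/2$. The argument can thus be repeated at all scales with the same speed.

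Several ingredients have known precedents. Exponential weights for screened equations are classical \cite{Agm82}. The fact that a small inclusion perturbs the field by an energy proportional to its volume is basic in \cite{CV03}. An iteration between velocity bounds and tail bounds is used for the confinement of planar vorticity in \cite{Mar94,ISG99}, where the velocity is an explicit linear function of the transported quantity.

Our second result is the compactness of radial patterns (see Theorem \ref{thm:radial}). The same proof gives a lower bound of order $1/M$ for the volume that can be injected into a planar reservoir before breakthrough (see Theorem \ref{thm:break}).

We do not treat sharp interfaces with surface tension, or the stochastic lattice models used in the simulations cited above. In three dimensions we obtain the optimal growth exponent, but not the optimal dependence on $M$.

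Section 2 contains the notion of weak solution and the statements of the theorems. We prove the local estimate in Section 3, and we apply it to flows driven by wells in Section 4.

\section{Main Results}

\subsection{Preliminaries}

We denote by $B_r(x)$ the open ball of radius $r$ centered at $x$, and we set $B_r=B_r(0)$. The space $C_w([0,T];X)$ consists of the weakly continuous functions with values in $X$.

Weak solutions of uniformly elliptic equations in divergence form with bounded right-hand side are continuous. When the right-hand side vanishes, they satisfy the maximum principle and the local $L^2$--$L^\infty$ estimate \cite[Chapter 8]{GT01}. We need the following consequence, whose planar case goes back to Lebesgue.

\begin{lemma}\label{lem:osc}
Let $0<\alpha\le a(x)\le1+M$, and let $p\in H^1(B_{2r}(x_0))$ solve $\nabla\cdot(a\nabla p)=0$. Then
\begin{equation}\label{eq:osc}
\osc_{B_r(x_0)}p\le H\,r^{1-\frac d2}\,\|\nabla p\|_{L^2(B_{2r}(x_0))},
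\end{equation}
where $H=2\sqrt\pi$ if $d=2$, and $H=H(\alpha,M)\ge1$ if $d=3$.
\end{lemma}

\begin{proof}
Let $d=2$. For almost every $\rho\in(r,2r)$, the maximum principle gives
\[
\osc_{B_r(x_0)}p\le\osc_{\partial B_\rho(x_0)}p\le\int_{\partial B_\rho(x_0)}|\nabla p|\,dS .
\]
We integrate in $\rho$ and use the Cauchy--Schwarz inequality. For $d=3$, we apply the local $L^2$--$L^\infty$ estimate to $p$ minus its mean, followed by Poincar\'e's inequality.
\end{proof}

For $\ell>0$, let $Y_\ell=\ell^{-d}Y_1(\cdot/\ell)$ be the fundamental solution of $1-\ell^2\Delta$ in $\mathbb R^d$. It is positive and has integral one. Both $Y_1$ and $\nabla Y_1$ decay exponentially at infinity and belong to $L^r(\mathbb R^d)$ for $1\le r<\frac d{d-1}$.

\subsection{Main results}

We assume that $a,b,\Phi$ are Borel functions on $[0,1]$, and that there are constants $\alpha\in(0,1]$, $M\ge1$ and $\kappa\ge0$ such that, for all $s\in[0,1]$,
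\begin{itemize}
\item[(A1)] $a(s)\ge\alpha$ and $|a(s)-1|\le Ms$;
\item[(A2)] $0\le b(s)\le\min\{a(s),Ms\}$;
\item[(A3)] $0\le\Phi(s)\le\kappa s$.
\end{itemize}
For an unfavorable displacement in the Muskat or Koval model, these hold with $\alpha=1$ and with $M$ equal to the mobility ratio. The same is true for Peaceman's model when $a$ is increasing and convex, as it is for the exponential and quarter-power mixing rules. Any Lipschitz laws with $a>0$, $a(0)=1$, $0\le b\le a$ and $b(0)=0$ satisfy (A1)--(A2) for some $\alpha$ and $M$.

We call a positive constant \emph{structural} if it depends only on $\alpha$ when $d=2$, and only on $\alpha$ and $M$ when $d=3$.

\begin{definition}\label{def:weak}
Let $q_I,q_P\in L^1(0,T;L^\infty(\Omega))$ be nonnegative. A pair
\[
c\in C_w([0,T];L^2_{\rm loc}(\Omega)),\quad 0\le c\le1,\qquad p\in L^1(0,T;H^1_{\rm loc}(\Omega)),
\]
is a weak solution of \eqref{eq:p}--\eqref{eq:c} with initial datum $c_0$ if it has the following two properties.

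(1) For almost every $t$ and every $\varphi\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq:weakp}
\int_\Omega a(c)\nabla p\cdot\nabla\varphi\,dx=\int_\Omega(q_I-q_P)\varphi\,dx .
\end{equation}

(2) For every $t\in[0,T]$ and every $\varphi\in C_c^\infty(\Omega\times[0,T])$,
\begin{align}
\int_\Omega c(t)\varphi(t)\,dx-\int_\Omega c_0\varphi(0)\,dx
&=\int_0^t\!\!\int_\Omega\Big(c\,\partial_t\varphi-b(c)\nabla p\cdot\nabla\varphi+\Phi(c)\Delta\varphi\Big)dx\,d\tau\nonumber\\
&\quad+\int_0^t\!\!\int_\Omega\Big(q_I-\frac{b(c)}{a(c)}q_P\Big)\varphi\,dx\,d\tau.\label{eq:weakc}
\end{align}

If $\Omega$ is a bounded Lipschitz domain and $\kappa=0$, the solution satisfies the no-flow condition when $p\in L^1(0,T;H^1(\Omega))$ and both identities hold for all test functions that are smooth up to $\partial\Omega$.
\end{definition}

No entropy or renormalization condition is required. Throughout, an expression $\exp(-\beta/\kappa)$ with $\beta>0$ is read as zero when $\kappa=0$.

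\begin{theorem}[Finite speed of propagation]\label{thm:local}
Let $d=2,3$ and assume (A1)--(A3). There are structural constants $\varepsilon_*$ and $C_*$ with the following property. Let $(c,p)$ be a weak solution, let $\overline{B_R(x_0)}\subset\Omega$, and suppose that $c_0$, $q_I$ and $q_P$ vanish in $B_R(x_0)$. Set
\[
U(t)=\Big(R^{-d}\int_{B_R(x_0)}a(c)|\nabla p|^2dx\Big)^{\frac12}.
\]
If
\begin{equation}\label{eq:small}
M\Big(\frac1R\int_0^TU(t)\,dt+\frac{\kappa T}{R^2}\Big)\le\varepsilon_*,
\end{equation}
then
\begin{equation}\label{eq:local}
\int_{B_{R/2}(x_0)}c(x,t)\,dx\le\frac{C_*R^d}{M}\exp\Big(-\frac{R^2}{C_*\kappa T}\Big),\qquad\forall\,t\in[0,T].
\end{equation}
In particular, if $\kappa=0$, then $c(t)=0$ almost everywhere in $B_{R/2}(x_0)$ for all $t\in[0,T]$.
\end{theorem}

For flows driven by wells, we denote the total injection rate and the injected volume by
\[
Q(t)=\int_\Omega q_I(x,t)\,dx,\qquad V(t)=\int_0^tQ(\tau)\,d\tau .
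\]

\begin{theorem}[Compact growth of radial patterns]\label{thm:radial}
Let $\Omega=\mathbb R^d$ with $d=2,3$, and assume (A1)--(A3). Suppose that $q_P=0$, that $c_0$ and $q_I$ vanish outside $B_{R_0}$, and that $Q>0$ almost everywhere. There is a structural constant $C$ such that every weak solution satisfying \eqref{eq:inf} for almost every $t$ obeys
\begin{equation}\label{eq:radial}
\int_{|x|>R}c(x,t)\,dx\le CR^d\exp\Big(-\frac{R^2}{C\kappa t}\Big)
\end{equation}
for all $t\in(0,T]$ and all
\[
R\ge R_*(t):=\max\Big\{4R_0,\ C\big(MV(t)\big)^{\frac1d},\ C(M\kappa t)^{\frac12}\Big\}.
\]
In particular, if $\kappa=0$, then $c(t)$ vanishes outside $B_{R_*(t)}$.
\end{theorem}

\begin{remark}
Let $\kappa=0$, and let $R(t)$ be the radius of the smallest closed ball centered at the origin that contains the support of $c(t)$. Since this support is bounded, \eqref{eq:weakc} gives $\int c(t)\,dx=\int c_0\,dx+V(t)$. Hence, with a structural constant $C$,
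\[
V(t)\le|B_{R(t)}|\le C\big(R_0^d+MV(t)\big).
\]
Thus $R(t)$ is comparable to $V(t)^{1/d}$ for large $V(t)$, which is the conjectured law. In the plane, a fractal law $V\le R_0^2(R/R_0)^D$ with $0<D<2$ can hold only while $R/R_0\le(CM)^{1/(2-D)}$.
\end{remark}

\begin{remark}
The factor $M$ cannot be improved in two dimensions. In Koval's model with $M>1$, the fractional flow $f=b/a$ is concave, with $f'(0)=M$ and $f'(1)=1/M$. Take a radial well and $c_0=\mathbf 1_{B_{R_0}}$, and put $\xi=\pi(|x|^2-R_0^2)/V(t)$. A weak solution is given by $c=1$ for $\xi\le1/M$, by $f'(c)=\xi$ for $1/M<\xi<M$, and by $c=0$ for $\xi\ge M$. It satisfies $\pi R(t)^2=\pi R_0^2+MV(t)$.

For Theorem \ref{thm:local} there is also a sharp-interface example, the elliptical bubble in a uniform stream of unit speed (cf.\ \cite{TS59}). With semi-axes $l_1$ along the stream and $l_2$ across it, the bubble translates with speed $M(l_1+l_2)/(l_1+Ml_2)$. This tends to $M$ as $l_2/l_1\to0$, while $U\to\sqrt\pi$ as the bubble shrinks.
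\end{remark}

\begin{theorem}[Injected volume at breakthrough]\label{thm:break}
Let $\Omega\subset\mathbb R^2$ be a bounded connected Lipschitz domain containing $B_L$, and assume (A1)--(A3) with $\kappa=0$. Suppose that $q_P$ vanishes in $B_L$, and that $c_0$ and $q_I$ vanish outside $B_{L/20}$. There is $\varepsilon>0$, depending only on $\alpha$, such that every weak solution with the no-flow condition satisfies
\[
c(t)=0\quad\text{in }\Omega\setminus B_{L/4}\qquad\text{whenever}\quad V(t)\le\frac{\varepsilon L^2}{M}.
\]
\end{theorem}

\section{Finite Speed of Propagation}

This section is devoted to Theorem \ref{thm:local}. We replace $c$, $p$ and $\Phi$ by $c(x_0+Rx,t)$, $R^{-2}p(x_0+Rx,t)$ and $R^{-2}\Phi$. This changes $U$ into $U/R$ and $\kappa$ into $\kappa/R^2$. We may therefore assume that $B_R(x_0)=B_1$ and
\begin{equation}\label{eq:small1}
M\int_0^TU\,dt+M\kappa T\le\varepsilon_* .
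\end{equation}
We write $a$ and $b$ for $a(c)$ and $b(c)$. Assumptions (A1)--(A2) imply
\begin{equation}\label{eq:ab}
a\le1+Mc,\qquad\frac{(a-1)^2}{a}\le\frac{Mc}{\alpha},\qquad b\le Mc,\qquad b\le(Mc)^{\frac12}a^{\frac12}.
\end{equation}
In this section the constants $C,C_0,C_1,\dots$ depend only on $d$ and $\alpha$. Any dependence on the constant $H$ of Lemma \ref{lem:osc} is displayed.

\subsection{A first bound on the injected volume}

\begin{lemma}\label{lem:mass}
If $\varepsilon_*$ is small enough, depending only on $d$, then
\begin{equation}\label{eq:mass}
M\int_{B_{3/4}}c(x,t)\,dx\le1,\qquad\forall\,t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(B_1)$ be nonnegative and equal to one on $B_{3/4}$. Put $X=M\sup_t\int\eta^2c\,dx$. By \eqref{eq:ab}, we have $\int\eta\,b|\nabla p|\,dx\le X^{1/2}U$. Taking $\varphi=\eta^2$ in \eqref{eq:weakc} and using (A3), we find
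\[
X\le CX^{\frac12}M\int_0^TU\,dt+CM\kappa T\le C\varepsilon_*\big(X^{\frac12}+1\big).
\]
Hence $X\le1$ if $2C\varepsilon_*\le1$.
\end{proof}

\subsection{Decomposition of the pressure}

Fix a time at which $p\in H^1(B_1)$ and \eqref{eq:weakp} holds. Choose $\zeta\in C_c^\infty(B_{9/10})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{4/5}$. Let $\tilde p=\zeta\,(p-p(0))$, extended by zero. Applying Lemma \ref{lem:osc} along chains of balls of radius $1/20$, we get
\begin{equation}\label{eq:sup}
\|\tilde p\|_{L^\infty(\mathbb R^d)}\le C_0HU,
\end{equation}
where we may take $C_0\ge1$. For $0<\ell\le1$, we define the coarse pressure and the remainder by
\[
P_\ell=Y_\ell*\tilde p,\qquad z_\ell=\tilde p-P_\ell=-\ell^2\Delta P_\ell .
\]
Then $P_\ell\in C^1$, the function $z_\ell\in H^1(\mathbb R^d)$ is continuous, and
\begin{equation}\label{eq:crude}
|\nabla P_\ell|\le\ell^{-1}\|\nabla Y_1\|_{L^1}C_0HU,\qquad|z_\ell|\le2C_0HU\qquad\text{in }\mathbb R^d.
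\end{equation}
In $B_{4/5}$ we have $\nabla p=\nabla P_\ell+\nabla z_\ell$. There the equation $\nabla\cdot(a\nabla p)=0$ becomes
\begin{equation}\label{eq:screened}
\ell^{-2}z_\ell-\nabla\cdot(a\nabla z_\ell)=\nabla\cdot\big((a-1)\nabla P_\ell\big).
\end{equation}
Since $(1-\frac{\ell^2}4\Delta)(P_{\ell/2}-P_\ell)=\frac34z_\ell$, consecutive scales are related by
\begin{equation}\label{eq:scales}
P_{\ell/2}-P_\ell=z_\ell-z_{\ell/2}=\tfrac34\,Y_{\ell/2}*z_\ell .
\end{equation}

We next introduce the weights. Fix a smooth nondecreasing function $\vartheta$ with $\vartheta(\sigma)=0$ for $\sigma\le0$ and $\vartheta(\sigma)=e^\sigma$ for $\sigma\ge1$. There is $C_1\ge1$ such that
\begin{equation}\label{eq:theta}
|\vartheta'|+|\vartheta''|\le C_1(\vartheta+1),\qquad\vartheta\vartheta'\ge\vartheta^2-e^2 .
\end{equation}
We set $\gamma=(20C_1^2)^{-1/2}$. Let $v\ge0$ be a function of time, to be chosen in Section \ref{sec:proof}, with
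\begin{equation}\label{eq:v}
\int_0^Tv\,dt\le\frac1{32}.
\end{equation}
Define
\[
\phi(x,t)=\frac12\Big(\frac9{16}-|x|^2\Big)-\int_0^tv\,d\tau,\qquad D_s(t)=\{x:\phi(x,t)>s\}.
\]
For $s\ge0$ we have $D_s(t)\subset B_{3/4}$. Also $|\nabla\phi|\le1$ in $B_1$. Given $s\ge0$ and $0<\ell\le\gamma$, we put
\begin{equation}\label{eq:w}
\lambda=\frac\gamma\ell\ge1,\qquad w=\vartheta\big(\lambda(\phi-s)\big),\qquad\mathcal M(t)=M\int w^2c\,dx .
\end{equation}
The weight $w$ and its derivatives vanish outside $D_s(t)$. By Lemma \ref{lem:mass},
\begin{equation}\label{eq:w1}
M\int_{D_s(t)}(w+1)^2c\,dx\le2(\mathcal M+1).
\end{equation}

The next lemma replaces a pointwise bound on the velocity. It shows that the weighted flux of injected fluid is at most linear in its weighted volume.

\begin{lemma}[Weighted energy and flux estimates]\label{lem:energy}
Suppose that, at the time under consideration,
\begin{equation}\label{eq:N}
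|\nabla P_\ell|+\ell^{-1}|z_\ell|\le N\qquad\text{in }D_s(t).
\end{equation}
Then
\begin{align}
&\int w^2\big(\ell^{-2}z_\ell^2+a|\nabla z_\ell|^2\big)dx\le CN^2(\mathcal M+1),\label{eq:energy}\\
&\int b\,|\nabla p|\,|\nabla(w^2)|\,dx\le C\lambda N(\mathcal M+1).\label{eq:flux}
\end{align}
\end{lemma}

\begin{proof}
We drop the index $\ell$ and write $D=D_s(t)$. Testing \eqref{eq:screened} with $w^2z$ gives
\begin{align*}
\int w^2\big(\ell^{-2}z^2+a|\nabla z|^2\big)dx
&=-2\int a\,wz\,\nabla z\cdot\nabla w\,dx\\
&\quad-\int(a-1)\nabla P\cdot\big(w^2\nabla z+2wz\nabla w\big)dx .
\end{align*}
By Young's inequality,
\[
\int w^2\Big(\ell^{-2}z^2+\frac a2|\nabla z|^2\Big)dx\le5\int az^2|\nabla w|^2dx+2\int\frac{(a-1)^2}aw^2|\nabla P|^2dx .
\]
The last term is at most $2\alpha^{-1}N^2\mathcal M$, by \eqref{eq:ab} and \eqref{eq:N}. Next, $|\nabla w|\le C_1\lambda(w+1)$ and $10C_1^2\gamma^2=\frac12$. Using \eqref{eq:ab}, \eqref{eq:mass} and \eqref{eq:N}, we obtain
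\begin{align*}
5\int az^2|\nabla w|^2dx&\le\frac12\int_D(1+Mc)(w^2+1)\,\ell^{-2}z^2dx\\
&\le\frac12\int w^2\ell^{-2}z^2dx+\frac{N^2}2\big(|B_1|+\mathcal M+1\big).
\end{align*}
Absorbing the first term proves \eqref{eq:energy}.

In $D$ we have $|\nabla(w^2)|\le2C_1\lambda\,w(w+1)$ and, by \eqref{eq:ab},
\[
b|\nabla p|\le McN+(Mc)^{\frac12}a^{\frac12}|\nabla z| .
\]
The Cauchy--Schwarz inequality and \eqref{eq:w1} then yield
\[
\int b|\nabla p||\nabla(w^2)|\,dx\le C\lambda\Big[N(\mathcal M+1)+(\mathcal M+1)^{\frac12}\Big(\int w^2a|\nabla z|^2dx\Big)^{\frac12}\Big].
\]
Now \eqref{eq:flux} follows from \eqref{eq:energy}.
\end{proof}

\begin{lemma}[Exponential tail]\label{lem:tail}
There is a constant $C_2$ with the following property. Suppose that, for almost every $t\in(0,T)$, the bound \eqref{eq:N} holds with $N=N(t)$ and
\begin{equation}\label{eq:speed}
C_2\big(MN(t)+\kappa\lambda\big)\le v(t).
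\end{equation}
Then $\mathcal M(t)\le\lambda$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
The function $w^2$ may be used in \eqref{eq:weakc}, as one sees by approximating $v$ in $L^1(0,T)$ by smooth nonnegative functions. Thus $\mathcal M$ is absolutely continuous, $\mathcal M(0)=0$, and
\[
\frac{d\mathcal M}{dt}=M\int c\,\partial_t(w^2)\,dx-M\int b\nabla p\cdot\nabla(w^2)\,dx+M\int\Phi(c)\Delta(w^2)\,dx=:I_1+I_2+I_3 .
\]
Since $\partial_t(w^2)=-2\lambda v\,\vartheta\vartheta'$, the inequalities \eqref{eq:theta} and \eqref{eq:mass} give
\[
I_1\le-2\lambda v\,(\mathcal M-e^2).
\]
By \eqref{eq:flux}, we have $I_2\le C\lambda MN(\mathcal M+1)$. As $\lambda\ge1$, we also have $|\Delta(w^2)|\le C\lambda^2(w+1)^2$. Hence (A3) and \eqref{eq:w1} give $I_3\le C\kappa\lambda^2(\mathcal M+1)$.

Let $C_2$ be the larger of the constants in the bounds for $I_2$ and $I_3$. Then \eqref{eq:speed} implies
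\[
\frac{d\mathcal M}{dt}\le-2\lambda v(\mathcal M-e^2)+\lambda v(\mathcal M+1)\le16\lambda v .
\]
We integrate in time and use \eqref{eq:v}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}\label{sec:proof}

\textbf{Step 1. Choice of the parameters}. Set
\[
A=2|B_2|^{\frac12}H+7 .
\]
We choose $\ell_0>0$ such that
\begin{equation}\label{eq:l0}
\sqrt{\ell_0}\le\min\Big\{\gamma,\frac1{224}\Big\},\qquad4C_3HA\,\ell_0\le1 .
\end{equation}
Here $C_3$ is the constant in \eqref{eq:conv} and \eqref{eq:znew} below, which depends only on $d$ and $\alpha$. Next, we define
\[
K=\frac{2(2+\|\nabla Y_1\|_{L^1})C_0H}{\ell_0},\qquad N(t)=AK\,U(t),\qquad v(t)=C_2MN(t)+\frac1{64T}.
\]
For $j\ge0$, let
\[
\ell_j=2^{-j}\ell_0,\qquad\lambda_j=\frac\gamma{\ell_j},\qquad s_0=0,\qquad s_{j+1}=s_j+2\sqrt{\ell_j}.
\]
Then $s_j\le7\sqrt{\ell_0}\le\frac1{32}$ and $\lambda_j\ge224$ for every $j$. Finally, we take $\varepsilon_*$ so small that Lemma \ref{lem:mass} applies and
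\[
64C_2\max\{AK,\lambda_0\}\,\varepsilon_*\le1 .
\]
This $\varepsilon_*$ depends only on $d$, $\alpha$ and $H$, so it is structural. By \eqref{eq:small1}, the function $v$ satisfies \eqref{eq:v}.

We call an index $j$ \emph{admissible} if $64C_2\kappa T\lambda_j\le1$. For such $j$, condition \eqref{eq:speed} holds with $\lambda=\lambda_j$. The index $0$ is admissible, and every index is admissible if $\kappa=0$.

We claim that, for every admissible $j$ and almost every $t$,
\begin{equation}\label{eq:ind}
|\nabla P_{\ell_j}|\le(1-2^{-j-1})KU,\qquad|z_{\ell_j}|\le(A-1)\ell_jKU\qquad\text{in }D_{s_j}(t).
\end{equation}
For $j=0$ this follows from \eqref{eq:crude} and the choice of $K$.

\medskip
\textbf{Step 2. Passage from the scale $\ell_j$ to the scale $\ell_{j+1}$}. Assume \eqref{eq:ind} for an admissible $j$. Write $\ell=\ell_j$, $P=P_\ell$ and $z=z_\ell$, and use the weight \eqref{eq:w} with $s=s_j$. Then \eqref{eq:N} holds with $N=AKU$. Lemmas \ref{lem:tail} and \ref{lem:energy} give
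\begin{equation}\label{eq:both}
\mathcal M(t)\le\lambda_j,\qquad\int w^2\big(\ell^{-2}z^2+|\nabla z|^2\big)dx\le C\lambda_jN^2 ,
\end{equation}
the first for every $t$ and the second for almost every $t$.

Let $x\in D_{s_{j+1}}(t)$ and put $B=B_{\sqrt\ell}(x)$. On $B$ we have $\phi>s_j+\sqrt\ell$. Hence $B\subset D_{s_j}(t)$ and, as $\gamma/\sqrt\ell\ge1$, we have $w\ge e^{\gamma/\sqrt\ell}$ on $B$. It follows from \eqref{eq:both} that
\begin{equation}\label{eq:tiny}
\|z\|_{H^1(B)}\le CN\ell^{-\frac12}e^{-\gamma/\sqrt\ell}\le C\ell^{3d}N .
\end{equation}
By \eqref{eq:crude} and the choice of $K$, we have $|z|\le N$ in all of $\mathbb R^d$. Interpolation therefore gives
\[
\|z\|_{L^{2d}(B)}\le\|z\|_{L^\infty}^{1-\frac1d}\|z\|_{L^2(B)}^{\frac1d}\le C\ell^3N .
\]

Consider the kernel $k=Y_{\ell/2}+\ell|\nabla Y_{\ell/2}|$. Since $\frac{2d}{2d-1}<\frac d{d-1}$, scaling and exponential decay give
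\[
\|k\|_{L^{\frac{2d}{2d-1}}(\mathbb R^d)}\le C\ell^{-\frac12},\qquad\int_{|y|>\sqrt\ell}k\,dy\le C\ell^2 .
\]
We split the convolution into the contributions of $B$ and of its complement, and find
\begin{equation}\label{eq:conv}
|Y_{\ell/2}*z|(x)+\ell\,|\nabla Y_{\ell/2}*z|(x)\le C_3\ell^2N .
\end{equation}
By \eqref{eq:l0}, we have $C_3\ell N\le2^{-j-2}KU$. Hence \eqref{eq:scales} yields
\[
|\nabla P_{\ell/2}(x)|\le(1-2^{-j-1})KU+C_3\ell N\le(1-2^{-j-2})KU .
\]
This is the first inequality in \eqref{eq:ind} for the index $j+1$.

For the second inequality we use Lemma \ref{lem:osc}. Since $B_{2\ell}(x)\subset B$, the bounds \eqref{eq:ind} and \eqref{eq:tiny} give
\[
\osc_{B_\ell(x)}p\le H\ell^{1-\frac d2}\Big(|B_{2\ell}|^{\frac12}KU+\|\nabla z\|_{L^2(B)}\Big)\le|B_2|^{\frac12}H\ell KU+CH\ell^2N .
\]
Moreover, $\osc_{B_\ell(x)}P\le2\ell KU$, and the mean of $|z|$ over $B_\ell(x)$ is at most $C\ell^2N$. On this ball, $z$ and $p-P$ differ by a constant. Thus $|z(x)|$ is bounded by the sum of these three quantities. Using \eqref{eq:scales} and \eqref{eq:conv} once more, and enlarging $C_3$ if necessary, we arrive at
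\begin{equation}\label{eq:znew}
|z_{\ell/2}(x)|\le\big(|B_2|^{\frac12}H+2\big)\ell KU+C_3H\ell^2N .
\end{equation}
By \eqref{eq:l0}, the last term is at most $\ell KU$. The definition of $A$ now gives
\[
|z_{\ell/2}(x)|\le\big(|B_2|^{\frac12}H+3\big)\ell KU=(A-1)\ell_{j+1}KU .
\]
The constants $C$ and $C_3$ in this step do not depend on $\ell_0$, $K$ or $j$, so the choices in Step 1 are legitimate. The claim \eqref{eq:ind} follows by induction.

\medskip
\textbf{Step 3. Conclusion}. For $x\in B_{1/2}$ and $t\in[0,T]$, we have
\[
\phi(x,t)-s_j\ge\frac5{32}-\frac1{32}-\frac1{32}=\frac3{32}.
\]
For every admissible $j$, the first inequality in \eqref{eq:both} therefore gives
\[
M\int_{B_{1/2}}c(x,t)\,dx\le\lambda_je^{-3\lambda_j/16}\le Ce^{-\lambda_j/8}.
\]
If $\kappa=0$, we let $j\to\infty$. If $\kappa>0$, we take the largest admissible $j$, which satisfies $\lambda_j\ge(128C_2\kappa T)^{-1}$. In both cases we obtain \eqref{eq:local}, and Theorem \ref{thm:local} is proved. \hfill$\square$

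\section{Compact Growth and Breakthrough}

To apply Theorem \ref{thm:local}, we need to bound the dissipation away from the wells in terms of the injection rate. In the plane this can be done uniformly in $M$. We write
\[
\mathcal A_R=\{x:R/2\le|x|\le2R\}.
\]

\begin{lemma}\label{lem:annulus}
In the setting of Theorem \ref{thm:radial}, let $R\ge4R_0$. In the setting of Theorem \ref{thm:break}, let $R=L/5$. In either case there is a structural constant $C$ such that, for almost every $t$,
\begin{equation}\label{eq:annulus}
\int_{\mathcal A_R}a(c)|\nabla p|^2dx\le C\,Q(t)^2R^{2-d}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Case 1}: $d=2$. The pressure is continuous. In both settings, $q_I=0$ outside $B_{R/4}$ and $q_P=0$ in $B_{4R}$. For $r\in[R/4,4R]$, let $p^+(r)$ and $p^-(r)$ be the maximum and the minimum of $p$ on $\partial B_r$. We test \eqref{eq:weakp} with
\[
\big(p-p^+(r)\big)_+\mathbf 1_{\{|x|>r\}}\qquad\text{and}\qquad\big(p^-(r)-p\big)_+\mathbf 1_{\{|x|<r\}} .
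\]
Both functions belong to $H^1(\Omega)$. If $\Omega=\mathbb R^2$, they have compact support by \eqref{eq:inf}. The signs of the sources force their gradients to vanish, and so both functions are zero because $\Omega$ is connected. Consequently, $p^+$ and $p^-$ are nonincreasing on $[R/4,4R]$.

Set
\[
\delta=p^+(R/2)-p^-(2R)\ge0,\qquad\varphi=\min\big\{(p-p^-(2R))_+,\ \delta\big\}.
\]
Then $\nabla\varphi=\nabla p$ almost everywhere in $\mathcal A_R$. Testing \eqref{eq:weakp} with $\varphi$, we get
\begin{equation}\label{eq:trunc}
\int_{\mathcal A_R}a|\nabla p|^2dx\le\int_\Omega a|\nabla\varphi|^2dx\le Q\delta .
\end{equation}

It remains to bound $\delta$. The function $\varphi$ takes the value $\delta$ on every circle of radius $r_1\in(R/4,R/2)$. It takes the value $0$ on every circle of radius $r_2\in(2R,4R)$. Let $\bar\varphi(r)$ be its mean over $\partial B_r$. For almost all such $r_1$ and $r_2$,
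\[
\delta\le\int_{\partial B_{r_1}}|\nabla\varphi|\,dS+|\bar\varphi(r_1)-\bar\varphi(r_2)|+\int_{\partial B_{r_2}}|\nabla\varphi|\,dS .
\]
Integration along rays bounds the middle term by $CR^{-1}\int_{B_{4R}}|\nabla\varphi|\,dx$. Averaging over $r_1$ and $r_2$, we obtain
\[
\delta\le\frac CR\int_{B_{4R}}|\nabla\varphi|\,dx\le C\|\nabla\varphi\|_{L^2(\Omega)}\le C\Big(\frac{Q\delta}\alpha\Big)^{\frac12}
\]
with absolute constants. Hence $\delta\le CQ/\alpha$, and \eqref{eq:trunc} gives \eqref{eq:annulus}.

\medskip
\textbf{Case 2}: $d=3$. The Green function of $-\nabla\cdot(a\nabla\,\cdot\,)$ in $\mathbb R^3$ is positive and bounded by $C(\alpha,M)|x-y|^{-1}$ \cite{LSW63}. By \eqref{eq:inf} and the maximum principle, $p$ is the Green potential of $q_I$. Therefore $0\le p\le CQ/R$ for $|x|\ge R/3$. Caccioppoli's inequality in $\{R/3<|x|<3R\}$ now yields \eqref{eq:annulus}.
\end{proof}

\textbf{Proof of Theorem \ref{thm:radial}}. Fix $t\in(0,T]$, and let $x_0$ satisfy $\rho:=|x_0|\ge R_*(t)$. The ball $B_{\rho/2}(x_0)$ lies in $\mathcal A_\rho$, so $c_0$ and $q_I$ vanish in it. By Lemma \ref{lem:annulus}, the quantity $U$ associated with this ball satisfies $U(\tau)\le CQ(\tau)\rho^{1-d}$. On the time interval $[0,t]$, the left-hand side of \eqref{eq:small} is thus at most
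\[
C\Big(\frac{MV(t)}{\rho^d}+\frac{M\kappa t}{\rho^2}\Big).
\]
This does not exceed $\varepsilon_*$ if the structural constant in the definition of $R_*(t)$ is large enough. Theorem \ref{thm:local} then gives
\[
\int_{B_{\rho/4}(x_0)}c(x,t)\,dx\le C\rho^d\exp\Big(-\frac{\rho^2}{4C_*\kappa t}\Big).
\]

Let $R\ge R_*(t)$. Each shell $\{2^kR\le|x|\le2^{k+1}R\}$, $k\ge0$, is covered by a bounded number of balls $B_{|x_0|/4}(x_0)$ with centers in the shell. Hence
\[
\int_{|x|>R}c(x,t)\,dx\le C\sum_{k\ge0}(2^kR)^d\exp\Big(-\frac{4^kR^2}{4C_*\kappa t}\Big).
\]
After enlarging the constant in $R_*(t)$, we may assume that $R^2\ge4C_*\kappa t$. The series is then bounded by a multiple of its first term, which proves \eqref{eq:radial}. \hfill$\square$

\medskip
\textbf{Proof of Theorem \ref{thm:break}}. Let $R=L/5$, and suppose that $MV(t)\le\varepsilon L^2$. If $\varepsilon=\varepsilon(\alpha)$ is small, Lemma \ref{lem:annulus} shows that \eqref{eq:small} holds on $[0,t]$ for every ball $B_{R/2}(x_0)$ with $|x_0|=R$. By Theorem \ref{thm:local},
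\[
c=0\qquad\text{in }\{3R/4<|x|<5R/4\}\times[0,t].
\]
In particular, $b(c)=0$ there. Take a smooth function $\varphi(x)\ge0$ that vanishes on $B_R$ and equals one outside $B_{9R/8}$. In \eqref{eq:weakc}, the initial term, the flux term and the injection term all vanish. We are left with
\[
\int_\Omega c(t)\varphi\,dx=-\int_0^t\!\!\int_\Omega\frac{b(c)}{a(c)}\,q_P\,\varphi\,dx\,d\tau\le0 .
\]
Since $9R/8<L/4$, it follows that $c(t)=0$ in $\Omega\setminus B_{L/4}$. \hfill$\square$

\end{document}
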